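\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[hypertexnames=false, colorlinks, allcolors=blue]{hyperref}
\usepackage{thm-restate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eu}{\widetilde{u}}
\newcommand{\q}{\mathfrak{q}}

\begin{document}

\title[Non-additivity of the equivariant unknotting number]{A short proof that the equivariant unknotting number is not additive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Boyle and Chen's theorem that the total equivariant unknotting number of strongly invertible knots is not sub-additive under connected sum. The obstructions are the signature of a torus knot and one representation of the group of the quotient theta graph.
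\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The \emph{unknotting number} $u(K)$ counts the crossing changes in a shortest sequence taking a knot $K$ to the unknot. Unknotting the summands one at a time shows that $u(K_1\#K_2)\leq u(K_1)+u(K_2)$, and Brittenham and Hermiller \cite{BH} showed that this inequality can be strict. For symmetric knots, the inequality itself can fail.

A knot is \emph{strongly invertible} if it is equipped with a $\pi$ rotation of $S^3$ which preserves the knot and reverses its orientation. Boyle and Chen \cite{BC} defined the \textbf{total equivariant unknotting number} $\eu(K)$ of such a knot by requiring the unknotting to respect the rotation; see Definition \ref{def:eu}. We give a new proof of their main result \cite[Theorem 1.2]{BC}.

\begin{restatable}[Boyle--Chen]{theorem}{nonadditive}
\label{thm:main}
Some equivariant connected sum $K_1\#K_2$ of two strongly invertible knots satisfies $\eu(K_1\#K_2)>\eu(K_1)+\eu(K_2)$. Thus $\eu$ is neither additive nor sub-additive.
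\end{restatable}

The proof takes place in the quotient of $S^3$ by the rotation, where $K$ and the axis form a theta graph. This graph contains two \emph{quotient knots} $\q_1(K)$ and $\q_2(K)$, and we write $G(K)$ for the fundamental group of its complement. Equivariant crossing changes come in three types, A, B and C. The first two alter each quotient knot by at most two crossing changes. The third can alter one quotient knot drastically, but it preserves the other, and it preserves $G(K)$.

\subsection{Two obstructions}
We form the connected sum so that \emph{both} quotient knots are hard to unknot.

\begin{restatable}{proposition}{exampleprop}
\label{prop:example}
There is a strongly invertible knot $K_1$, with mirror image $K_2$, and an equivariant connected sum $J=K_1\#K_2$ such that $\eu(K_1)=\eu(K_2)=1$ and the quotient knots of $J$ are the torus knot $T(2,11)$ and its mirror image.
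\end{restatable}

A short unknotting sequence for $J$ must then spend a type C move on each quotient knot. A sequence of two moves would therefore contain nothing but type C moves, and the group rules this out.

\begin{restatable}{proposition}{groupprop}
\label{prop:group}
For the knot $J$ constructed in Section \ref{sec:example}, the group $G(J)$ cannot be generated by two elements. Hence no sequence of type C moves unknots $J$.
\end{restatable}

\subsection{Earlier work}
The proof in \cite[Section 7]{BC} also uses a sum of two twist knots, but one with a single non-trivial quotient knot, so sequences mixing types B and C are the hard case. Boyle and Chen list the two infinite families of knots produced by one type C move and treat one family using continued fractions and Goeritz matrices. They exclude eight remaining knots with a criterion for unknotting a 2-bridge knot by a 4-move, which rests on the cyclic surgery theorem. With our choice of sum the mixed case is immediate, and with the group we never need to identify the result of a move on $J$.

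The use of quotient knots and their signatures comes from \cite{BC}, as do the statements about quotient knots in Lemma \ref{lem:moves}, which we reprove. Our use of $G(K)$ is close in spirit to their tunnel number obstruction \cite[Corollary 6.3]{BC}. In the quotient, a type C move is an IH-move, familiar from the theory of handlebody-knots \cite{Ishii}, and our representation is an Alexander quandle coloring of the kind used by Ishii and Iwakiri \cite{II}. For general results on the exteriors of composite theta graphs, see Taylor and Tomova \cite{TT}. Further lower bounds on equivariant unknotting numbers have been given by Zampa \cite{Zampa}, Kim \cite{Kim} and Xiao \cite{Xiao}. Our proof depends on none of these papers.

\subsection{Questions}
We show only that the difference in Theorem \ref{thm:main} is at least one.

\begin{question}
Can $\eu(K_1\#K_2)-\eu(K_1)-\eu(K_2)$ be arbitrarily large? Can this happen with $\eu(K_1)=\eu(K_2)=1$?
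\end{question}

\section{Equivariant crossing changes and theta graphs}

Write $S^3=(\mathbb{C}\times\mathbb{R})\cup\{\infty\}$, with rotation $(\zeta,r)\mapsto(-\zeta,r)$ and quotient map $(\zeta,r)\mapsto(\zeta^2,r)$. A strongly invertible knot $K$ meets the axis in two points, which divide the axis into two \emph{half-axes}.

\begin{definition}
Let $k$ be the image of $K$ in the quotient, and let $h_1,h_2$ be the images of the half-axes. We set
\[
\theta(K)=k\cup h_1\cup h_2,\qquad \q_i(K)=k\cup h_i,\qquad G(K)=\pi_1(S^3\setminus\theta(K)).
\]
\end{definition}

Conversely, any theta graph $k\cup h_1\cup h_2$ with $h_1\cup h_2$ unknotted determines a strongly invertible knot, namely the preimage of $k$ in the double cover branched over $h_1\cup h_2$; see \cite{Sakuma}.

The transverse double points of an equivariant regular homotopy give the three moves of \cite[Section 2]{BC}. We describe them in local coordinates, with the time $t$ increasing from $-\varepsilon$ to $\varepsilon$.
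\begin{itemize}
\item A \emph{type A move} is a symmetric pair of crossing changes away from the axis.
\item In a \emph{type B move}, two strands exchanged by the rotation cross on the axis. The strands are $s\mapsto(s+it,s)$ and $s\mapsto(-s-it,s)$.
\item In a \emph{type C move}, the strands through the two fixed points of $K$ cross. The strands are $s\mapsto(s,t)$ and $s\mapsto(is,-t)$. One half-axis shrinks to a point and then reappears. If its image is $h_j$, we keep this label and say that the move is \emph{along $h_j$}.
\end{itemize}

\begin{definition}\label{def:eu}
The number $\eu(K)$ is the least number of crossing changes in a sequence of these moves and equivariant isotopies taking $K$ to the unknot. A type A move counts as two crossing changes, and a type B or C move as one.
\end{definition}

We quote two classical facts.
\begin{enumerate}
\item[(F1)] The unknot $U$ has a unique strong inversion up to conjugacy \cite{Marumoto}. Thus $\theta(U)$ is planar, both $\q_j(U)$ are unknots, and $G(U)$ is free of rank two.
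\item[(F2)] Every knot $Q$ satisfies $u(Q)\geq|\sigma(Q)|/2$, where $\sigma$ is the signature \cite{Murasugi}. Since $|\sigma(T(2,11))|=10$, both $T(2,11)$ and its mirror image have unknotting number at least $5$.
\end{enumerate}

\begin{lemma}\label{lem:moves}
A type A or type B move on $K$ alters each quotient knot by at most two crossing changes. A type C move along $h_j$ preserves the knot type of $\q_j(K)$ and the isomorphism type of $G(K)$.
\end{lemma}

\begin{proof}
A type A move descends to one crossing change of $k$ with itself.

For a type B move, the two strands descend to the strand $s\mapsto((s+it)^2,s)$. As $s$ increases, this strand makes one full twist around the axis, in a direction determined by the sign of $t$. Reversing a full twist takes two crossing changes.

For a type C move, the strands descend to $s\mapsto(s^2,t)$ and $s\mapsto(-s^2,-t)$. These are the two ends of $k$. They lie in a plane containing the axis, meet the axis from opposite sides, and slide past one another. Together with the segment $h_j$ between them they form a planar arc which is embedded for every $t$, including $t=0$. Hence $\q_j(K)$ moves by an isotopy. For either sign of $t$, collapsing $h_j$ to a point identifies the complement of the theta graph with the complement of the graph at time $0$. Hence $G(K)$ is unchanged.
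\end{proof}

\section{The example}\label{sec:example}

Draw $T(2,11)$ as the closure of an upward 2-strand braid with eleven crossings, in each of which the strand from the lower left passes over. Join the two strands by a horizontal edge $h_2$ just below the crossings, and call its left endpoint $v$. The endpoints of $h_2$ divide $T(2,11)$ into two edges. Let $k$ be the one leaving $v$ upward and let $h_1$ be the other. Call the resulting theta graph $\Theta$; see Figure \ref{fig:theta}.

\begin{figure}[ht]
\begin{tikzpicture}[scale=1,thick]
\foreach \X in {0,6}{
\begin{scope}[xshift=\X cm]
\draw (-.25,1.7) rectangle (1.25,2.5);
\node at (.5,2.1) {$11$};
\draw[rounded corners=8pt] (1,2.5)--(1,2.9)--(2,2.9)--(2,-.5)--(1,-.5)--(1,0);
\draw[rounded corners=8pt] (0,2.5)--(0,3.4)--(2.6,3.4)--(2.6,-1)--(0,-1)--(0,0);
\end{scope}}
\draw (0,0)--(0,1.7) (1,0)--(1,1.7) (0,.7)--(1,.7);
\fill (0,.7) circle (2pt);
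\fill (1,.7) circle (2pt);
\node[left] at (0,.7) {$v$};
\node[left] at (0,1.3) {$k$};
\node[right] at (1,1.3) {$h_1$};
\node[left] at (0,.1) {$h_1$};
\node[right] at (1,.1) {$k$};
\node[above] at (.5,.7) {$h_2$};
\draw[->] (3.4,1.2)--(5.1,1.2) node[midway,above] {type C};
\draw (6,0)--(6.5,.5)--(7,0) (6.5,.5)--(6.5,1.1) (6,1.7)--(6.5,1.1)--(7,1.7);
\fill (6.5,.5) circle (2pt);
\fill (6.5,1.1) circle (2pt);
\end{tikzpicture}
\caption{The graph $\Theta=\theta(K_1)$ (left) and the result of a type C move along $h_2$ (right). Each box contains eleven half-twists.}
\label{fig:theta}
\end{figure}

\exampleprop*

\begin{proof}
Every crossing of $\Theta$ is between $k$ and $h_1$, so $h_1\cup h_2$ and $k\cup h_2$ are unknots. Thus $\Theta=\theta(K_1)$ for a strongly invertible knot $K_1$, with $\q_1(K_1)=T(2,11)$ and $\q_2(K_1)$ trivial.

Near $h_2$, the axis runs from the lower left to the upper right, and the ends of $k$ meet it from opposite sides. Sliding these ends past one another is a type C move, and it produces the graph on the right in Figure \ref{fig:theta}. Spinning the upper vertex removes all eleven crossings, so this graph is planar and its lift is the unknot. Since $K_1$ is non-trivial by (F1), we have $\eu(K_1)=1$, and likewise $\eu(K_2)=1$.

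Let $B$ be the complement of a small open ball around $v$. Each edge of $\Theta$ meets $\partial B$ once. Choose an orientation-preserving diffeomorphism $f$ of $\partial B$ which fixes the point on $k$ and \emph{exchanges} the points on $h_1$ and $h_2$. Use $f$ to glue $(B,B\cap\Theta)$ to a copy of itself with the opposite orientation. In the branched cover, this removes an invariant ball around a fixed point of each of $K_1$ and $K_2$ and glues the remainders equivariantly. The resulting graph is therefore $\theta(J)$ for an equivariant connected sum $J=K_1\#K_2$, in the sense of \cite{Sakuma}. Its quotient knots are $\q_1(K_1)\#\q_2(K_2)$ and $\q_2(K_1)\#\q_1(K_2)$, which are $T(2,11)$ and its mirror image.
\end{proof}

\section{Type C unknotting}

We now map $G(J)$ to the affine group of the plane $\mathbb{F}_7^2$. Let $D(p)=2p$, and note that $D^3$ is the identity.

\groupprop*

\begin{proof}
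We start with the Wirtinger presentation of $G(K_1)=\pi_1(B\setminus\Theta)$. Orient the braid upward and $h_2$ away from $v$. Let $x,y$ be the meridians of the left and right strands just above $h_2$, let $x',y'$ be those just below $h_2$, and let $z$ be the meridian of $h_2$. Put $w=xy$. Each crossing replaces the pair of meridians $(a,b)$ by $(aba^{-1},a)$. It thus preserves the product $ab=w$ and replaces $a$ by $wa^{-1}$, so two crossings conjugate $a$ by $w$. After eleven crossings we find
\[
x'=w^6x^{-1}w^{-5},\qquad x'y'=w.
\]
The vertex relations are $x'=xz$ and $y=zy'$. The first determines $z$, and the second then follows from $x'y'=xy$. Hence $G(K_1)$ is free on $x$ and $w$.

For $e\in\mathbb{F}_7^2$, let $\phi_e$ be the homomorphism sending $x$ to $D$ and $w$ to translation by $e$. Then
\[
\phi_e(x')(p)=4(p-5e)+6e=4p-14e=D^{-1}(p),\qquad \phi_e(z)=D^{-2}=D.
\]
The group of the thrice-punctured sphere $P=\partial B\setminus\Theta$ is generated by $x$, $z$ and $(x')^{-1}$, which encircle the three punctures in the same direction, and $\phi_e$ sends all three to $D$. So the restriction of $\phi_e$ to $\pi_1(P)$ is independent of $e$ and factors through $H_1(P)$. It is also invariant under $f$, since $f$ permutes these three homology classes.

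Let $e_1,e_2$ be a basis of $\mathbb{F}_7^2$. By van Kampen's theorem, $\phi_{e_1}$ on one copy of $B\setminus\Theta$ and $\phi_{e_2}$ on the other combine to a homomorphism on $G(J)$. Its image $H$ contains $D$ and all translations, and consists of maps of the form $p\mapsto\lambda p+c$.

Suppose that $H$ is generated by two elements $\alpha$ and $\beta$. They are not both translations, so one of them, say $\alpha$, has a fixed point $p$. Both maps send each line to a parallel line, so both preserve a line through $p$ and $\beta(p)$. This is impossible, as $H$ contains all translations. Therefore $G(J)$ is not generated by two elements. The last claim follows from Lemma \ref{lem:moves} and (F1).
\end{proof}

\section{The total equivariant unknotting number}

It remains to combine the two obstructions.

\nonadditive*

\begin{proof}
Take $J=K_1\#K_2$ as constructed above, so that $\eu(K_1)+\eu(K_2)=2$. Suppose that a sequence of at most two moves unknots $J$. By Proposition \ref{prop:group}, not all of the moves have type C, so at most one does. Choose $j$ so that the type C move, if there is one, is along $h_j$. By Lemma \ref{lem:moves} and (F1), the sequence unknots $\q_j(J)$ using at most four crossing changes. But $\q_j(J)$ is $T(2,11)$ or its mirror image, which contradicts (F2). Hence at least three moves are needed, and $\eu(J)\geq3$.
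\end{proof}

\begin{remark}
The proof counts moves rather than crossing changes. The theorem therefore also holds if a type A move is counted only once, the alternative convention mentioned in \cite[Remark 2.3]{BC}.
\end{remark}

\begin{remark}
The same proof works with $2n+1$ crossings in place of eleven, for any $n\geq5$. In this case $x'=w^{n+1}x^{-1}w^{-n}$. Replace $7$ by a prime factor of $(n+1)^3-n^3$, and let $D$ be multiplication by $n/(n+1)$. Then $D$ again has order three, and $\phi_e(x')=D^{-1}$ for every $e$.
\end{remark}

\begin{thebibliography}{Mur65}

\bibitem[BC24]{BC}
K.~Boyle and W.~Chen, \emph{Equivariant unknotting numbers of strongly invertible knots}, arXiv:2412.09797 (2024).

\bibitem[BH25]{BH}
M.~Brittenham and S.~Hermiller, \emph{Unknotting number is not additive under connected sum}, arXiv:2506.24088 (2025).

\bibitem[II12]{II}
A.~Ishii and M.~Iwakiri, \emph{Quandle cocycle invariants for spatial graphs and knotted handlebodies}, Canad. J. Math. \textbf{64} (2012), 102--122.

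\bibitem[Ish08]{Ishii}
A.~Ishii, \emph{Moves and invariants for knotted handlebodies}, Algebr. Geom. Topol. \textbf{8} (2008), 1403--1418.

\bibitem[Kim26]{Kim}
K.~Kim, \emph{Equivariant unknotting number and involutive Khovanov homology}, arXiv:2604.08981 (2026).

\bibitem[Mar77]{Marumoto}
Y.~Marumoto, \emph{Relations between some conjectures in knot theory}, Math. Sem. Notes Kobe Univ. \textbf{5} (1977), 377--388.

\bibitem[Mur65]{Murasugi}
K.~Murasugi, \emph{On a certain numerical invariant of link types}, Trans. Amer. Math. Soc. \textbf{117} (1965), 387--422.

\bibitem[Sak86]{Sakuma}
M.~Sakuma, \emph{On strongly invertible knots}, Algebraic and topological theories (Kinosaki, 1984), Kinokuniya, Tokyo, 1986, 176--196.

\bibitem[TT19]{TT}
S.~A. Taylor and M.~Tomova, \emph{Tunnel number and bridge number of composite genus 2 spatial graphs}, arXiv:1912.08945 (2019).

\bibitem[Xia26]{Xiao}
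Y.~Xiao, \emph{Real link Floer homology}, with an appendix joint with Z.~Li, arXiv:2604.21240 (2026).

\bibitem[Zam25]{Zampa}
S.~Zampa, \emph{A bound on the equivariant unknotting number}, arXiv:2512.17700 (2025).

\end{thebibliography}

\end{document}
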